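\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A logarithmic $\ddbar$-lemma for pseudo-effective line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

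\section{Introduction}

\noindent Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $E=E_1+\dots+E_r$ be an snc divisor with canonical section $s_E$, and let $L$ be a line bundle with a semi-positively curved metric $h=e^{-\varphi}$. Two classical results solve the equation $\dbar u=v$ for a closed $(n,q)$-form $v$. The $L^2$ estimates apply when $v$ is divisible by the curvature; they allow any psh weight, but no poles. The logarithmic $\ddbar$-lemma \cite{LRW} applies when $v$ is $\partial$-exact; it allows log poles, but no curvature.
\smallskip

\noindent Cao and P\u aun \cite[Theorem 1.1]{CP} combined the two. They proved that a smooth $\dbar$-closed $(n,q)$-form $\lambda$ with values in $L+E$ is $\dbar$-exact as soon as
\begin{equation}\label{main}
\frac{\lambda}{s_E}=D'_h\beta_1+\theta\wedge\beta_2,
\end{equation}
where $\beta_1,\beta_2$ are smooth logarithmic forms and $\theta$ is the smooth part of the curvature. Their proof uses Hodge theory for conic metrics. It requires that $h$ be singular only along a divisor $Y$ with $E+Y$ snc, with rational coefficients in $]0,1[$. Versions for flat twists are due to Wan \cite{Wan} and Zhang \cite{Zh}; see also the survey \cite{Cao}. The main application in \cite{CP} is Fujino's injectivity conjecture, which was proved independently in \cite{CCM}. That application was recently extended by Qing, Sun and Zhou \cite{QSZ} to singular metrics whose multiplier ideals restrict well to the strata of $E$. As far as we know, the $\ddbar$-lemma itself has remained confined to divisorial singularities.
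\medskip

\noindent In this article we prove it for an \emph{arbitrary} psh weight $\varphi$, and for forms $\beta_1,\beta_2$ which are only measurable. Let $s_i$ be the canonical section of $E_i$. We choose smooth metrics with $|s_i|<1$ and put $t_i=-\log|s_i|^2$. The strata are the manifolds $E_I=\bigcap_{i\in I}E_i$, including $E_\emptyset=X$. Let $\theta$ be any $(1,1)$-form with $L^1$ coefficients such that
$$0\leq\theta\leq i\Theta_h(L)=i\ddbar\varphi .$$
Writing $\theta=i\sum e_k\wedge\ol e_k$ at a point, we set
$$|\beta|^2_\theta=\sum_k|e_k\wedge\beta|^2,\qquad |\beta|^2_E=|\beta|^2+\sum_i|\partial t_i\wedge\beta|^2 .$$
The growth of a function $F\geq0$ along $E$ is measured by
$$N(F)=\sup_{0<\ep_1,\dots,\ep_r\leq1}\ \ep_1\cdots\ep_r\int_XF\,\prod_i|s_i|^{2\ep_i}\,dV .$$
For instance $N(|s_E|^{-2})<\infty$. Our substitute for ``$\beta_1$ and $\beta_2$ have log poles'' is
\begin{equation}\label{log}
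N\big(|\beta_1|_E^2e^{-\varphi}\big)+N\big(|\beta_2|^2_\theta e^{-\varphi}\big)<\infty .
\end{equation}
Here $\beta_1$ and $\beta_2$ are $L$-valued, of type $(n-1,q)$ and $(n-1,q-1)$. The equation $v=D'_h\beta_1+\theta\wedge\beta_2$ on $X\setminus E$ is understood in the weak sense:
\begin{equation}\label{weak}
\int_X(v-\theta\wedge\beta_2)\wedge\ol\eta\,e^{-\varphi}=(-1)^{n+q}\int_X\beta_1\wedge\ol{\dbar\eta}\,e^{-\varphi}
\end{equation}
for each $L$-valued $(n-q,0)$-form $\eta$ with compact support in $X\setminus E$ such that $|\eta|$, $|\dbar\eta|$ and $|\eta|_\theta$ belong to $L^2(e^{-\varphi})$. Finally, let $\cA\subset\cO_X$ be the ideal of germs $f$ such that
\begin{equation}\label{adj}
N\big(\mathbf 1_U\,|f|^2|s_E|^{-2}e^{-p\varphi}\big)<\infty\quad\text{for some $p>1$ and some neighbourhood $U$.}
\end{equation}
This is a variant of the analytic adjoint ideals of \cite{Gue,Chan}. For $E=0$ it is the multiplier ideal $\cI(h)$.

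\begin{thm}\label{ddbar}
Let $h$ be any singular metric on $L$ with $i\Theta_h(L)\geq0$. Let $\lambda$ be a smooth $\dbar$-closed $(n,q)$-form with values in $L+E$ and coefficients in $\cA\cdot\cC^\infty$. If \eqref{main} holds on $X\setminus E$ for some $\beta_1,\beta_2$ satisfying \eqref{log}, then
$$[\lambda]=0\in H^q\big(X,(K_X+E+L)\otimes\cA\big).$$
More precisely, fix a norm on this cohomology group. There is a constant $C$, independent of $\lambda,\beta_0,\beta_1,\beta_2$, such that \eqref{log} and the equation $\lambda/s_E-\beta_0=D'_h\beta_1+\theta\wedge\beta_2$ imply
\begin{equation}\label{stable}
\big\|[\lambda]\big\|^2\leq C\,N\big(|\beta_0|^2e^{-\varphi}\big).
\end{equation}
\end{thm}

\noindent This contains \cite[Theorem 1.1]{CP}, with real coefficients along $Y$; the deduction is given in Subsection \ref{smoothdata}. For smooth data we obtain the following statement.

\begin{cor}\label{cor}
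Assume that $e^{-\varphi}$ is locally integrable on every stratum $E_I$, and that $\theta$ is smooth. Let $\lambda$ be a smooth $\dbar$-closed $(n,q)$-form with values in $L+E$. If \eqref{main} holds almost everywhere for two smooth forms $\beta_1,\beta_2$ with log poles along $E$, then $[\lambda]=0\in H^q(X,K_X+E+L)$.
\end{cor}

\noindent In \cite[Remark 4.4]{CP} the authors ask for a solution with estimates, and for the quantities on which the constant depends. Our second result addresses this.

\begin{thm}\label{est}
In the setting of the first part of Theorem \ref{ddbar}, let $q\geq1$ and $0<\ep\leq1$. The equation $\dbar u=\lambda/s_E$ has a solution on $X\setminus E$ such that
\begin{equation}\label{estimate}
\int_X|u|^2e^{-\varphi}|s_E|^{2\ep}dV\leq C\int_X\big(|\beta_1|_E^2+|\beta_2|^2_\theta\big)e^{-\varphi}|s_E|^{2\ep}dV,
\end{equation}
where $C$ does not depend on $\lambda,\beta_1,\beta_2,\theta$. Write $h=h_0e^{-\psi}$ with $h_0$ smooth and $\sup_X\psi=0$. Whenever the integral below is finite, one can take
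$$C=C_0\int_Xe^{-\psi}|s_E|^{2\ep-2}dV,$$
where $C_0$ depends only on $(X,\omega)$, the Hermitian divisors $E_i$ and $(L,h_0)$.
\end{thm}

\noindent One might hope for more. In \cite[Question 1.3]{CP}, the hypothesis proposed for metrics with arbitrary singularities is
\begin{equation}\label{S}
\cI(h)=\cI\big(h\,|s_E|^{-2(1-\ep)}\big)\qquad\text{for all }0<\ep<1.
\end{equation}
Moreover, for $E=0$ the constant in \cite[Theorem 2.10]{CP} is equal to $1$, which suggests a universal constant in \eqref{estimate}. Both strengthenings are false, and so is the one with $p=1$ in \eqref{adj}.

\begin{thm}\label{sharp}
{\rm (1)} Corollary \ref{cor} fails if integrability on the strata is replaced by \eqref{S} together with $\cI(h)=\cO_X$. This happens even when $\beta_1=0$ and all Lelong numbers of $h$ vanish.

{\rm (2)} The constant in \eqref{estimate} cannot be chosen independently of $L$. There are a surface $X$, a smooth divisor $E$, flat line bundles $L_\tau\to\cO_X$ and a fixed smooth logarithmic form $\beta_1$ for which $\dbar u=D'\beta_1$ has a unique solution, whose norm tends to infinity as $\tau\to0$.

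{\rm (3)} Theorem \ref{ddbar} fails if $p=1$ is allowed in the definition of $\cA$.
\end{thm}

\noindent For the injectivity theorem, the insufficiency of \eqref{S} was shown in \cite{QSZ}. Two restrictions of \cite{CP} remain in our results: the form $\lambda$ is smooth, and only the absolutely continuous part of the curvature can enter $\theta$.
\medskip

\noindent As in \cite{LRW,CP,CCM}, we compare the residues of $\lambda/s_E$ with harmonic forms on the strata. In our setting these are the parallel holomorphic forms of Demailly--Peternell--Schneider \cite{DPS} and Wu \cite{Wu}. The new difficulty is that \eqref{main} cannot be restricted to a stratum, since neither the $\beta_i$ nor $\theta$ have a trace. We rescale $X$ towards the normal bundle of the stratum instead. The main point is to construct test forms for the rescaled weights which converge to a given parallel form, and on which the curvature term vanishes in the limit (Proposition \ref{test}). This is a recovery sequence in the sense of Mosco convergence.
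\medskip

\noindent The contents are the following.
\setcounter{tocdepth}{1}
\tableofcontents

\section{Some tools from $L^2$ theory}

\noindent In local computations we assume $\varphi\leq0$ and omit the Lebesgue measure. We use the convention $0\cdot\infty=0$. Thus, on a submanifold where $\varphi\equiv-\infty$, the only $L^2$ holomorphic form is zero.

\subsection{Extension and openness}

We use two known results. The first is strong openness \cite{GZ2}: a germ in $\cI(\varphi)$ belongs to $\cI(p\varphi)$ for some $p>1$. By H\"older's inequality it then belongs to $\cI(\varphi+\ep\log|g|^2)$ for small $\ep>0$, for any holomorphic $g\not\equiv0$. The second is the optimal Ohsawa--Takegoshi theorem.

\begin{thm}[\cite{Blo} for $\ep=1$; {\cite[Theorem 2.2]{GZ1}}]\label{OT}
Let $\Omega$ be a polydisc, $\Phi$ a psh function on $\mathbb D\times\Omega$ and $0<\ep\leq1$. Every holomorphic function $g$ on $\{0\}\times\Omega$ has a holomorphic extension $G(z,w)$ with
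$$\ep\int_{\mathbb D\times\Omega}|G|^2e^{-\Phi}|z|^{2\ep-2}\leq\pi\int_{\{0\}\times\Omega}|g|^2e^{-\Phi}.$$
\end{thm}

\noindent We also need an elementary fact. If $\varphi(z_1,\dots,z_k,w)$ is psh and $\varphi(0,\cdot)\not\equiv-\infty$, then
\begin{equation}\label{slice}
\varphi(\tau_1y_1,\dots,\tau_ky_k,w)\longrightarrow\varphi(0,w)\quad\text{in }L^1_{\rm loc}(y,w)\text{ as }\tau\to0 .
\end{equation}
Indeed, the positive part of the difference tends to zero by upper semicontinuity, and the mean of the difference over a centred polydisc in $y$ is non-negative.

\subsection{Parallel forms}

A holomorphic $L$-valued $d$-form $\gamma$ is called \emph{parallel} if it is locally in $L^2(e^{-\varphi})$ and $\partial\gamma=\partial\varphi\wedge\gamma$ almost everywhere. We write $\cP^d(Z)$ for the space of such forms on a manifold $Z$. Statements close to the next one appear in \cite{Wu} and \cite[Proposition 8.2]{Eq}.

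\begin{lemma}\label{ibp}
Let $\gamma$ be a parallel $d$-form on an $n$-dimensional manifold, with $d<n$. If $u$ is an $L$-valued $(n,n-d-1)$-form with compact support and $u,\dbar u\in L^2(e^{-\varphi})$, then $\int\dbar u\wedge\ol\gamma\,e^{-\varphi}=0$.
\end{lemma}

\begin{proof}
By a partition of unity we may work in a ball, with the Euclidean form $\omega_0$. Let $\rho\geq0$ be a cut-off function equal to $1$ on the support of $u$. Put $F(x)=e^{-x}\max(x+R,0)$, so that $F'+F=e^{-x}\mathbf 1_{x>-R}$. We apply Stokes' formula to $\rho^2F(\varphi)\,\gamma\wedge\ol{\partial\gamma}\wedge\omega_0^{n-d-1}$ and use $\partial\varphi\wedge\gamma=\partial\gamma$. This gives
$$M_R:=\int_{\varphi>-R}\rho^2|\partial\gamma|^2e^{-\varphi}\leq CR\int_{\varphi>-R}\rho\,|\gamma|\,|\partial\gamma|\,e^{-\varphi}\leq C'R\sqrt{M_R}.$$
Hence $M_R=O(R^2)$.

Let $\chi$ be a smooth non-increasing function equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. We keep this notation throughout the paper. The form $\sigma_R=\chi(-\varphi/R)e^{-\varphi}\ol\gamma$ is locally bounded, and so is $\dbar\sigma_R=-R^{-1}\chi'(-\varphi/R)e^{-\varphi}\ol{\partial\gamma}$. Regularising $u$ by convolution, we get
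$$\Big|\int\dbar u\wedge\sigma_R\Big|^2=\Big|\int u\wedge\dbar\sigma_R\Big|^2\leq C\,\frac{M_{2R}}{R^2}\int_{\varphi<-R}|u|^2e^{-\varphi}.$$
The right-hand side tends to zero as $R\to\infty$.
\end{proof}

\noindent Let $Z$ be a compact K\"ahler manifold of dimension $m$, carrying a line bundle $(L,h)$ with psh weights. By the hard Lefschetz theorem of \cite{DPS} and its complement \cite[Theorem 2]{Wu}, each class in $H^q(Z,(K_Z+L)\otimes\cI(h))$ is represented by $\omega^q\wedge\gamma$ for some $\gamma\in\cP^{m-q}(Z)$. Together with Lemma \ref{ibp}, this shows that
\begin{equation}\label{perfect}
H^q\big(Z,(K_Z+L)\otimes\cI(h)\big)\times\cP^{m-q}(Z)\to\CC,\qquad([v],\gamma)\mapsto\int_Zv\wedge\ol\gamma\,e^{-\varphi}
\end{equation}
is a well-defined perfect sesquilinear pairing. Indeed, its value on $([\omega^q\wedge\gamma],\gamma)$ is a non-zero multiple of $\|\gamma\|^2$.
\smallskip

\noindent Parallel forms can be restricted, with no condition on $h$. For the corresponding property of harmonic forms under additional hypotheses, see \cite{CCM,QSZ}.

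\begin{lemma}\label{restrict}
Let $D=(s=0)$ be a smooth hypersurface of $Z$, let $t=-\log|s|^2$, and let $\gamma\in\cP^d(Z)$ with $d<m$. Then
\begin{equation}\label{shell}
\sup_a\int_{a<t<a+1}|\partial t\wedge\gamma|^2e^{-\varphi}dV<\infty,
\end{equation}
and the pull-back $\gamma|_D$ belongs to $\cP^d(D)$.
\end{lemma}

\begin{proof}
Put $T=i^{d^2}\gamma\wedge\ol\gamma\,e^{-\varphi}\wedge\omega^{m-d-1}$. For any smooth function $g$ we have $\int i\ddbar g\wedge T=0$, by Lemma \ref{ibp} with $u=\partial g\wedge\gamma\wedge\omega^{m-d-1}$. Take $g=\kappa(t-a)$, where $\kappa$ is smooth and convex, $|\kappa'|\leq1$, $\kappa''>0$ on $[0,1]$, and $\kappa$ is constant on $[2,\infty[$. Since $i\ddbar t$ is bounded outside $D$, we obtain \eqref{shell}.

In coordinates $(z,w)$ with $D=(z=0)$, substitute $z=e^{-a/2}y$ in \eqref{shell} and let $a\to\infty$. Fatou's lemma and the upper semicontinuity of $\varphi$ show that $\gamma|_D$ is in $L^2(e^{-\varphi})$. Where $\varphi|_D\not\equiv-\infty$, the same substitution in $\partial\gamma=\partial\varphi\wedge\gamma$ gives this equation on $D$, by \eqref{slice}.
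\end{proof}

\subsection{Test forms for a sequence of weights}

Let $B\subset\CC^n$ be a ball, and let $\varphi$ be psh near $\ol B$. We identify $(n,q)$-forms with $(0,q)$-forms $\alpha=\sum'\alpha_Jd\ol z_J$ and put $\|\alpha\|_\varphi^2=\int_B\sum'|\alpha_J|^2e^{-\varphi}$. Let $\vartheta$ be the formal adjoint of $\dbar$ for the weight $0$, and let $(\varphi_{j\ol k})$ be the absolutely continuous part of the complex Hessian of $\varphi$. We set
$$Q_\varphi(\alpha)=\|\ol\nabla\alpha\|^2_\varphi+\int_BH_\varphi(\alpha)e^{-\varphi},\qquad H_\varphi(\alpha)={\sum_K}'\sum_{j,k}\varphi_{j\ol k}\,\alpha_{jK}\ol{\alpha_{kK}},$$
where $\ol\nabla\alpha=(\partial\alpha_J/\partial\ol z_k)_{J,k}$. For smooth $\varphi$, H\"ormander's basic estimate \cite[\S2.1]{Hor} says that
\begin{equation}\label{basic}
Q_\varphi(\alpha)\leq\|\dbar\alpha\|^2_\varphi+\|\dbar^\star\alpha\|^2_\varphi\qquad\text{on }\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^\star.
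\end{equation}
To $\alpha$ we associate the $(n-q,0)$-form $\eta_\alpha$ such that $A\wedge\ol{\eta_\alpha}=\langle A,\alpha\rangle\,dV$ for all $A$. Its coefficients are constant multiples of the $\alpha_J$. For a $(1,0)$-form $e$, the form associated with $(\ol e\wedge\cdot)^\star\alpha$ is $e\wedge\eta_\alpha$, up to a constant. Therefore
\begin{equation}\label{dict}
|\dbar\eta_\alpha|\leq C|\ol\nabla\alpha|,\qquad|\eta_\alpha|^2_\theta\leq CH_\varphi(\alpha)\quad\text{if }0\leq\theta\leq i\ddbar\varphi .
\end{equation}

\begin{lemma}\label{glue}
Let $\alpha'$ be a form with $\alpha',\dbar\alpha'\in L^2(B,e^{-\varphi})$, and let $\phi$ be a smooth form of the same degree with compact support in $B$. Let $P$ be the orthogonal projection of $L^2(B,e^{-\varphi})$ onto $\Ker\dbar$. Then $\alpha=\alpha'+P(e^\varphi\phi-\alpha')$ satisfies
$$Q_\varphi(\alpha)\leq\|\dbar\alpha'\|_\varphi^2+\|e^\varphi\vartheta\phi\|^2_\varphi .$$
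\end{lemma}

\begin{proof}
The form $\alpha$ is characterised by $\dbar\alpha=\dbar\alpha'$ and $\alpha-e^\varphi\phi\perp\Ker\dbar$. The second condition gives $\dbar^\star\alpha=e^\varphi\vartheta\phi$. So for smooth $\varphi$ the lemma is \eqref{basic}.

In general, let $\varphi_\nu\downarrow\varphi$ be the regularisations by convolution, and let $\alpha_\nu$ be the corresponding forms. Both $\|\alpha_\nu\|_{\varphi_\nu}$ and $Q_{\varphi_\nu}(\alpha_\nu)$ are bounded. Hence $(\alpha_\nu)$ is bounded in $W^{1,2}_{\rm loc}$. Along a subsequence it converges almost everywhere to a form $\alpha_\infty$, and $\alpha_\nu e^{-\varphi_\nu/2}\to\alpha_\infty e^{-\varphi/2}$ weakly in $L^2(B)$. For $\sigma\in L^2(e^{-\varphi})$ we have $\sigma e^{-\varphi_\nu/2}\to\sigma e^{-\varphi/2}$ strongly. Thus the two characterising conditions pass to the limit, and $\alpha_\infty=\alpha$. The Hessians of $\varphi_\nu$ converge almost everywhere to $(\varphi_{j\ol k})$. We conclude by Fatou's lemma for the term $H$, and by weak lower semicontinuity for the term $\ol\nabla$.
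\end{proof}

\begin{prop}\label{test}
Let $\varphi_j$ be psh near $\ol B$, uniformly bounded above on $B$, and converging almost everywhere to $\varphi$. Let $0\leq\theta_j\leq i\ddbar\varphi_j$ be forms with $L^1$ coefficients. Let $\Gamma$ be a parallel $(n-q)$-form for $\varphi$, and assume that $\Gamma_je^{-\varphi_j/2}\to\Gamma e^{-\varphi/2}$ in $L^2(B)$ for some holomorphic forms $\Gamma_j$. Then for each real $f\in\cC^\infty_c(B)$ there are $(n-q,0)$-forms $\eta_j$, supported in a fixed compact subset of $B$, such that in $L^2(B)$
$$\eta_je^{-\varphi_j/2}\to f\,\Gamma e^{-\varphi/2},\qquad(\dbar\eta_j)e^{-\varphi_j/2}\to\dbar f\wedge\Gamma e^{-\varphi/2},\qquad|\eta_j|_{\theta_j}e^{-\varphi_j/2}\to0 .$$
\end{prop}

\begin{proof}
Write $\Gamma=\eta_a$ and $\Gamma_j=\eta_{a_j}$, where $a$ and $a_j$ have holomorphic coefficients. By Lemma \ref{ibp}, the form $fa$ is in the domain of the Hilbert adjoint $\dbar^\star$ for the weight $\varphi$, and $\dbar^\star(fa)=-(\dbar f\wedge\cdot)^\star a$. It follows that
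\begin{equation}\label{equality}
\|\dbar(fa)\|^2_\varphi+\|\dbar^\star(fa)\|_\varphi^2=\int_B|\dbar f|^2|a|^2e^{-\varphi}=\|\ol\nabla(fa)\|^2_\varphi .
\end{equation}
The operator $\dbar$ is densely defined, because $e^{-\varphi}$ is locally integrable outside a proper analytic set. By definition it is the adjoint of $e^\varphi\phi\mapsto e^\varphi\vartheta\phi$, $\phi\in\cC_c^\infty$. Hence $\dbar^\star$ is the closure of the latter operator. For fixed $\phi$ we have $e^{\varphi_j/2}\phi\to e^{\varphi/2}\phi$ in $L^2$. A diagonal argument therefore gives $\phi_j\in\cC_c^\infty$ with
$$e^{\varphi_j/2}\phi_j\to fa\,e^{-\varphi/2},\qquad e^{\varphi_j/2}\vartheta\phi_j\to\dbar^\star(fa)\,e^{-\varphi/2}\qquad\text{in }L^2 .$$
Let $\alpha_j$ be the form given by Lemma \ref{glue} for the data $(\varphi_j,fa_j,\phi_j)$. Then
$$\|\alpha_j-fa_j\|_{\varphi_j}\leq\|e^{\varphi_j}\phi_j-fa_j\|_{\varphi_j}\to0,$$
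so $\alpha_je^{-\varphi_j/2}\to fa\,e^{-\varphi/2}$ in $L^2$. Moreover, by \eqref{equality},
$$\limsup_jQ_{\varphi_j}(\alpha_j)\leq\|\ol\nabla(fa)\|_\varphi^2 .$$
Since $\alpha_j\to fa$ as distributions, the bounded sequence $(\ol\nabla\alpha_j)e^{-\varphi_j/2}$ converges weakly to $\ol\nabla(fa)e^{-\varphi/2}$. The last inequality forces this convergence to be strong, and it forces $\int H_{\varphi_j}(\alpha_j)e^{-\varphi_j}\to0$. By \eqref{dict} we can take $\eta_j=\rho\,\eta_{\alpha_j}$, where $\rho\in\cC^\infty_c(B)$ equals $1$ near the support of $f$.
\end{proof}

\section{Residues and periods of logarithmic forms}

\subsection{The residue sequence}

We first work near the origin of a polydisc in which $E=(z_1\cdots z_k=0)$. Say that a germ $f$ \emph{satisfies $(p,\ep)$ on $E_J$} if
$$|f|^2e^{-p\varphi}\prod_{i\leq k,\ i\notin J}|z_i|^{2\ep-2}$$
is integrable on $E_J$ near $0$. The function $|f|^2e^{-p\varphi}$ is lower semicontinuous. Letting some of the $\ep_i$ tend to zero in \eqref{adj}, we see by Fatou's lemma that a germ of $\cA$ restricts to a germ of the analogous ideal on each $E_J$. In particular, for some $p>1$ it satisfies $(p,\ep)$ on all strata, for all $\ep>0$.

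Let $g(z,w)$ be holomorphic on $\mathbb D\times\Omega$, let $\sigma(w)$ be a positive weight and let $0<\ep\leq1$. Then
\begin{equation}\label{division}
\int|g|^2e^{-p\varphi/(1+2\ep)}\sigma\leq C\int|g|^2e^{-p\varphi}|z|^{2\ep}\sigma .
\end{equation}
Indeed, $\int|g|^2|z|^{-1}\sigma\leq C\int|g|^2|z|^{2\ep}\sigma$ by Parseval's formula in $z$. Since $\varphi\leq0$, \eqref{division} follows from H\"older's inequality.

\begin{lemma}\label{criterion}
If $f$ satisfies $(p,\ep_0)$ on every stratum, where $0<\ep_0\leq 1$ and $(1+2\ep_0)^k<p$, then $f\in\cA$.
\end{lemma}

\begin{proof}
Assume that $-\log\sigma$ is psh. We claim that, uniformly in $0<\ep\leq1$,
\begin{equation}\label{onevar}
\ep\int|f|^2e^{-p\varphi/(1+2\ep_0)}|z|^{2\ep-2}\sigma\leq C\int|f|^2e^{-p\varphi}|z|^{2\ep_0-2}\sigma+C\int_{z=0}|f|^2e^{-p\varphi}\sigma .
\end{equation}
We may assume $\ep\leq\ep_0$. Let $G$ be the extension of $f|_{z=0}$ given by Theorem \ref{OT} for $\Phi=p\varphi-\log\sigma$, and write $f=G+zg$. The contribution of $G$ is bounded by the last term of \eqref{onevar}. The quantity $\ep\int|g|^2e^{-p\varphi}|z|^{2\ep_0}\sigma$ is bounded by the right-hand side of \eqref{onevar}, so \eqref{division} bounds the contribution of $zg$. This proves the claim.

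Now apply \eqref{onevar} to $z_1,\dots,z_k$ in turn, with $\sigma$ the product of the weights in the other variables. We obtain \eqref{adj} with the exponent $p/(1+2\ep_0)^k$.
\end{proof}

\begin{lemma}\label{extend}
Given $1<p'<p$ and $0<\ep'\leq 1$, there is $\ep>0$ with the following property. If $f$ satisfies $(p,\ep)$ on $E_1,\dots,E_k$, then some $F\equiv f$ modulo $z_1\cdots z_k$ satisfies $(p',\ep')$ on $X$.
\end{lemma}

\begin{proof}
Suppose first that $e^\varphi$ is H\"older continuous, with exponent $b$. We claim that for small $\ep$ one can find $F$ satisfying $(p-C\ep,\ep)$.

We use an observation from \cite{Gue}. Let $w$ denote the coordinates on $E_i$. On the disc $|z_i|<c\,e^{\varphi(0,w)/b}$ we have $e^{\varphi}\leq2e^{\varphi(0,w)}$. By the mean value inequality on these discs, a germ which satisfies $(p,\ep)$ on $X$ satisfies $(p-2\ep/b,\ep)$ on $E_i$. (If $\varphi|_{E_i}\equiv-\infty$, then $e^{-p\varphi}\geq c|z_i|^{-pb}$, and the germ vanishes on $E_i$.)

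By Theorem \ref{OT}, $f|_{E_1}$ has an extension $F_1$ which satisfies $(p,\ep)$ on $X$. Write $f-F_1=z_1f'$. By the observation and \eqref{division}, $f'$ satisfies $(p-C\ep,\ep)$ on $E_2,\dots,E_k$, relative to the divisor $(z_2\cdots z_k=0)$. Induction on $k$ gives a germ $F'$ for $f'$, and $F=F_1+z_1F'$ proves the claim.

In general we use Demailly's approximation \cite{Dem}. Let $\varphi_m=\frac1m\log\sum|g_l|^2$, where the $g_l$ generate $\cI(m\varphi)$. Near $0$ we have $\varphi\leq\varphi_m+C$, the function $e^{m(\varphi_m-\varphi)}$ is integrable, and $e^{\varphi_m}$ is H\"older continuous. Put $\kappa=(1-p'/m)^{-1}$, and fix $m>p'$ so large that $\kappa p'<p$ and $\kappa(1-\ep')<1$. The claim applies to $\varphi_m$. For small $\ep$ it gives $F$ such that
$$\Big(|F|^2e^{-p'\varphi_m}\prod|z_i|^{2\ep'-2}\Big)^{\kappa}$$
is integrable. H\"older's inequality with the exponents $\kappa$ and $m/p'$ concludes the proof.
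\end{proof}

\noindent Put $\cF=(K_X+E+L)\otimes\cA$. Let $W_k\subset\cF$ be the subsheaf of sections which vanish on all strata of codimension $k+1$. Thus $W_{-1}=0$ and $W_n=\cF$.

\begin{prop}\label{graded}
The residues induce isomorphisms
$$W_k/W_{k-1}\simeq\bigoplus_{|I|=k}(K_{E_I}+L)\otimes\cI(h|_{E_I}).$$
In particular $\cA$ is coherent.
\end{prop}

\begin{proof}
Let $z'$ be the product of the local equations of the $E_l$, $l\notin I$. The residue on $E_I$ of a germ $f$ of $W_k$ is $(f/z')|_{E_I}$. It is holomorphic, and it belongs to $\cI(h|_{E_I})$ by repeated use of \eqref{division} with small $\ep$. The kernel of the residue map is $W_{k-1}$ by definition.

For surjectivity, let $I=\{1,\dots,k\}$ and let $g\neq0$ be a germ of $\cI(h|_{E_I})$. It is enough to extend $g$ to a germ $G$ of the ideal $\cA$ attached to the divisor $(z_1\cdots z_k=0)$. Indeed, $z'G$ is then a germ of $W_k$ whose only non-zero residue in codimension $k$ is $g$.

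By strong openness $g\in\cI(p_k\varphi|_{E_I})$ for some $p_k>1$. Fix $p_k>\dots>p_0>1$ and a small $\ep_0$ with $(1+2\ep_0)^k<p_0$. Then choose $\ep_0\geq\ep_1\geq\dots\geq\ep_k$ so that Lemma \ref{extend} leads from $(p_{d+1},\ep_{d+1})$ to $(p_d,\ep_d)$ on each stratum of codimension $d$. We start from any holomorphic extension $G$ of $g$ and argue by descending induction on $d$. Suppose that $G$ satisfies $(p_{|J|},\ep_{|J|})$ on $E_J$ for all $|J|>d$. For each $J$ with $|J|=d$, Lemma \ref{extend} corrects $G$ on $E_J$ by a multiple of $\prod_{i\in I\setminus J}z_i$. Such a multiple vanishes on all other strata of codimension at least $d$. At the end, $G\in\cA$ by Lemma \ref{criterion}.
\end{proof}

\subsection{Periods}

Let $C^q$ be the space of smooth $(n,q)$-forms with values in $L+E$ and coefficients in $\cA\cdot\cC^\infty$. The sheaf $\cC^\infty$ is flat over $\cO_X$ \cite{Mal}. Hence $(C^\bullet,\dbar)$ computes $H^\bullet(X,\cF)$. For the same reason the sheaves $W_k$ define subcomplexes $W_kC^\bullet$ whose graded pieces compute $H^\bullet(X,W_k/W_{k-1})$.

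Let $\lambda\in C^q$ and $v=\lambda/s_E$. We denote by $v_I$ the residue of $v$ on $E_I$. It is an $(n-|I|,q)$-form with log poles along $\sum_{l\notin I}E_l$. The \emph{periods} of $\lambda$ of level $k$ are the numbers
$$\langle\lambda,\gamma\rangle_I=\int_{E_I}v_I\wedge\ol\gamma\,e^{-\varphi},\qquad|I|=k,\quad\gamma\in\cP^{n-k-q}(E_I).$$
They converge absolutely, since by strong openness there is $\ep>0$ such that
\begin{equation}\label{decay}
\int_{E_I}|\gamma|^2e^{-\varphi}\prod_{l\notin I}|s_l|^{-2\ep}dV<\infty .
\end{equation}

\begin{lemma}\label{stokes}
For $\mu\in C^{q-1}$ and $\gamma\in\cP^{n-|I|-q}(E_I)$ we have
$$\langle\dbar\mu,\gamma\rangle_I=\sum_{l\notin I}\pm2\pi i\,\big\langle\mu,\gamma|_{E_{I\cup\{l\}}}\big\rangle_{I\cup\{l\}} .$$
\end{lemma}

\begin{proof}
Residues commute with $\dbar$ up to sign, so we may assume $I=\emptyset$. We may also assume that $\mu$ is supported in a small polydisc in which $E=(z_1\cdots z_k=0)$. Put $\chi_l=\chi(-T^{-1}\log|z_l|^2)$ and apply Lemma \ref{ibp} to $\chi_1\cdots\chi_k\,\mu/s_E$. We have to find the limit as $T\to\infty$ of the terms containing some $\dbar\chi_l$, say $\dbar\chi_1$. This term is a finite sum of integrals
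\begin{equation}\label{bdry}
\int\phi\,\chi_2\cdots\chi_k\,\frac{f\,\ol g}{z'}\,e^{-\varphi}\,d\nu_T,\qquad d\nu_T=\frac{|\chi'(-T^{-1}\log|z_1|^2)|}{T|z_1|^2}\,dV .
\end{equation}
Here $z'=z_2\cdots z_k$, the function $\phi$ is smooth with compact support, $f$ is a section of $\cA$, and $g$ is a coefficient of $dz_1\wedge\gamma$.

By \eqref{adj} with $\ep_1=1/T$, there is $0<\delta<1$ such that $\int|f|^2e^{-(1+3\delta)\varphi}|z'|^{\delta-2}d\nu_T$ is bounded in $T$. By \eqref{shell}, $\int|g|^2e^{-\varphi}d\nu_T$ is bounded. So is $\int|g|^2e^{-(1-\delta)\varphi}|z'|^{-\delta}d\nu_T$, by H\"older's inequality. The Cauchy--Schwarz inequality now gives
$$\sup_T\int\Big|\frac{fg}{z'}\Big|\,e^{-(1+\delta)\varphi}d\nu_T<\infty .$$
Replacing $\varphi$ by $\varphi_R=\max(\varphi,-R)$ therefore changes \eqref{bdry} by $O(e^{-\delta R})$, uniformly in $T$. For each $w$, the function $\varphi_R(z_1,w)$ tends to $\varphi_R(0,w)$ in the mean on the circles $|z_1|=c$ as $c\to0$. Thus the truncated integral tends to $\pi\int_{E_1}\phi f\ol g\,e^{-\varphi_R}/z'$. Letting $R\to\infty$ gives the period on $E_1$.
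\end{proof}

\begin{prop}\label{periods}
A $\dbar$-closed form $\lambda\in C^q$ whose periods all vanish belongs to $\dbar C^{q-1}$.
\end{prop}

\begin{proof}
By Proposition \ref{graded} and the perfect pairing \eqref{perfect}, the periods of level $k$ identify the cohomology of $W_kC^\bullet/W_{k-1}C^\bullet$ with the anti-dual of the space of parallel forms on the strata of codimension $k$. In particular, any periods of level $k$ are realised by a form in $W_k$ whose $\dbar$ lies in $W_{k-1}$. Forms in $W_{k-1}$ have no periods of level $\geq k$.

Suppose that $\lambda\in W_kC^q$. Its periods of level $k$ vanish, so $\lambda-\dbar\mu\in W_{k-1}C^q$ for some $\mu\in W_kC^{q-1}$. Subtracting from $\mu$ forms as above, we remove its periods of level $k,k-1,\dots,0$ in turn. This preserves the relation $\lambda-\dbar\mu\in W_{k-1}C^q$. By Lemmas \ref{restrict} and \ref{stokes}, all periods of $\lambda-\dbar\mu$ vanish. We conclude by induction on $k$.
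\end{proof}

\section{Proof of Theorem \ref{ddbar} and Theorem \ref{est}}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{ddbar}]
Fix a basis of each of the finite-dimensional spaces $\cP^{n-|I|-q}(E_I)$. By Proposition \ref{periods}, the linear map $\lambda\mapsto[\lambda]$ on closed forms factors through the corresponding finite list of periods. Hence $\|[\lambda]\|\leq C\max|\langle\lambda,\gamma\rangle_I|$, and \eqref{stable} follows from the key lemma below. The first assertion is the case $\beta_0=0$.
\end{proof}

\begin{lemma}\label{key}
Let $\gamma\in\cP^{n-|I|-q}(E_I)$. There is a constant $C$ with the following property. If $\lambda\in C^q$ and $\lambda/s_E-\beta_0=D'_h\beta_1+\theta\wedge\beta_2$, where $\beta_1,\beta_2$ satisfy \eqref{log}, then
$$|\langle\lambda,\gamma\rangle_I|^2\leq C\,N\big(|\beta_0|^2e^{-\varphi}\big).$$
\end{lemma}

\begin{proof}
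Let $I=\{1,\dots,k\}$; for $k=0$ the sequences below are constant. We work on a component $Z$ of $E_I$ on which $\varphi\not\equiv-\infty$. Put $v=\lambda/s_E$ and $\sigma=\prod_{l\notin I}|s_l|^{2\ep}$, with $\ep$ as in \eqref{decay}. Let
$$F_0=|\beta_0|^2e^{-\varphi},\qquad F_1=\big(|v|^2+|\beta_1|^2_E+|\beta_2|_\theta^2\big)e^{-\varphi}.$$
We have $N(F_1)<\infty$, and we may assume $N(F_0)<\infty$. Fix $R\geq1$. The constants $C$ below do not depend on $R$, on $j$, or on $\lambda,\beta_0,\beta_1,\beta_2$.
\smallskip

\noindent$\bullet$ \emph{Choice of scales.} For $a\in\mathbb R^k$ let $U(a)=\{a_i<t_i<a_i+R,\ i\in I\}$. The $j^k$ sets $U(a)$ with $a_i\in\{jR,(j+1)R,\dots,(2j-1)R\}$ are disjoint. Taking $\ep_i=1/(jR)$ for $i\in I$ in the definition of $N$, we see that the integral of $F_\nu\sigma$ over their union is at most $C(jR)^kN(F_\nu)$. Hence for one of them, say $a=a(j)$, we have
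\begin{equation}\label{box}
\int_{U(a(j))}F_\nu\,\sigma\,dV\leq CR^kN(F_\nu),\qquad\nu=0,1.
\end{equation}

\noindent$\bullet$ \emph{Passage to the normal bundle.} Let $Z^\circ=Z\setminus\bigcup_{l\notin I}E_l$. On the total space of $\bigoplus_{i\in I}\cO(E_i)|_{Z^\circ}$, let $\hat t_i$ be minus the logarithm of the squared norm of the $i$-th component. For $l\notin I$ put $\hat t_l=t_l|_Z$. Let $U=\{0<\hat t_i<R,\ i\in I\}$.

We cover $Z$ by finitely many charts $(z_1,\dots,z_k,w)$ of $X$ in which $z_i$ represents $s_i$ in a local frame. Let $y_i$ be the corresponding fibre coordinates, and put
$$\Phi_j(y,w)=\big(e^{-a_1(j)/2}y_1,\dots,e^{-a_k(j)/2}y_k,w\big),\qquad\varphi_j=\varphi\circ\Phi_j,\qquad\theta_j=\Phi_j^\star\theta .$$
A given compact subset of $U$ is mapped into $U(a(j))$ for large $j$, and $\Phi_j^\star\partial t_i\to\partial\hat t_i$ locally uniformly for all $i$. By \eqref{slice} we may assume that $\varphi_j\to\varphi_Z:=\varphi(0,w)$ almost everywhere.

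For a form $A$ of holomorphic degree $n$, the Euclidean density of $|\Phi_j^\star A|^2$ is at most $C\,\Phi_j^\star(|A|^2dV)$. The coefficients which involve some $d\ol y_i$ carry an additional factor tending to zero. We apply this to $v$, $\beta_0$, $dw_l\wedge\beta_1$, $z_i^{-1}dz_i\wedge\beta_1$ and the forms $e_l\wedge\beta_2$. By \eqref{box}, the products of $e^{-\varphi_j/2}$ with
$$\Phi_j^\star v,\qquad\Phi_j^\star\beta_0,\qquad\Phi_j^\star\beta_1,\qquad|\Phi_j^\star\beta_2|_{\theta_j}$$
are bounded in $L^2_{\rm loc}(U)$. Along a subsequence, the first three converge weakly to the products of $e^{-\varphi_Z/2}$ with forms $v_\infty,b_0,b_1$. These forms contain no $d\ol y_i$. Since $e^{\varphi_j/2}$ converges boundedly, they are also the weak limits of $\Phi_j^\star v$, $\Phi_j^\star\beta_0$, $\Phi_j^\star\beta_1$. In particular
$$v_\infty=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_k}{y_k}\wedge v_I .$$
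The transition maps between the rescaled charts converge to those of the normal bundle. Therefore $b_0$ and $b_1$ are globally defined $L$-valued forms on $U$.
\smallskip

\noindent$\bullet$ \emph{The limit equation.} In each chart, the form
$$\Gamma=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_k}{y_k}\wedge\gamma$$
is parallel for $\varphi_Z$. It depends on the chart, but only through terms in which some $dy_i$ is missing. The products of $v_\infty,b_0,b_1$ with $\ol\Gamma$ have anti-holomorphic degree $n$, so such terms do not contribute. These products are thus globally defined. We claim that for every real $f\in\cC_c^\infty(U)$,
\begin{equation}\label{limit}
\int_Uf\,(v_\infty-b_0)\wedge\ol\Gamma\,e^{-\varphi_Z}=-\int_U\partial f\wedge b_1\wedge\ol\Gamma\,e^{-\varphi_Z}.
\end{equation}

By linearity we may assume that $f$ is supported in a small ball $B\Subset U$. Choose polydiscs $P$ and $\Omega$ in the variables $y$ and $w$, with $P$ centred at $0$ and $B\Subset P\times\Omega$. Let $g(w)$ be a coefficient of $\gamma$. Applying Theorem \ref{OT} $k$ times with $\ep=1$, we get extensions $G_j$ of $g$ such that
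$$\int_{P\times\Omega}|G_j|^2e^{-\varphi_j}\leq\int_{P\times\Omega}|g(w)|^2e^{-\varphi_Z}.$$
They form a normal family. By Fatou's lemma any limit $G$ satisfies the same inequality with the weight $\varphi_Z$. As $G(0,w)=g(w)$, Parseval's formula in $y$ gives $G=g$. So $G_je^{-\varphi_j/2}\to g\,e^{-\varphi_Z/2}$ almost everywhere, and the bound on the norms makes this convergence strong in $L^2$. (For this use of the optimal constant, compare \cite{ZZ}.)

We have thus found the forms $\Gamma_j$ required in Proposition \ref{test}. Let $\eta_j$ be the resulting test forms, and insert their images under $\Phi_j$ in \eqref{weak}. The curvature term is bounded by
$$C\int|\Phi_j^\star\beta_2|_{\theta_j}\,|\eta_j|_{\theta_j}\,e^{-\varphi_j},$$
which tends to zero. Each of the other terms pairs a weakly convergent sequence with a strongly convergent one. Passing to the limit gives \eqref{limit}.
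\smallskip

\noindent$\bullet$ \emph{Conclusion.} Let $A$ be one of the forms $\beta_0$, $\partial t_i\wedge\beta_1$, and let $A_\infty$ be the corresponding limit $b_0$ or $\partial\hat t_i\wedge b_1$. By \eqref{decay}, the integral of $|\Gamma|^2e^{-\varphi_Z}\sigma^{-1}$ over the part of $U$ in each chart is at most $CR^k$. The Cauchy--Schwarz inequality and weak lower semicontinuity give
\begin{equation}\label{CS}
\Big(\int_U\big|A_\infty\wedge\ol\Gamma\big|\,e^{-\varphi_Z}\Big)^2\leq CR^k\limsup_j\int_{U(a(j))}|A|^2e^{-\varphi}\sigma\,dV .
\end{equation}
Let $\rho\in\cC_c^\infty(]0,1[)$ be real with integral $1$. In \eqref{limit} we take
$$f=\prod_{i\in I}\rho(\hat t_i/R)\prod_{l\notin I}\chi(\hat t_l/R).$$
Then $\partial f$ is a combination of the $\partial\hat t_i$ with coefficients $O(1/R)$. Integrating the term in $v_\infty$ along the fibres, and using \eqref{box} and \eqref{CS} for the other two, we obtain
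$$(2\pi R)^k\,\Big|\int_Z\prod_{l\notin I}\chi(t_l/R)\;v_I\wedge\ol\gamma\,e^{-\varphi}\Big|\leq CR^kN(F_0)^{1/2}+CR^{k-1}N(F_1)^{1/2}.$$
We divide by $R^k$ and let $R\to\infty$.
\end{proof}

\subsection{Application: smooth logarithmic forms}\label{smoothdata}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{graded}, the sheaves $\cF\subset K_X+E+L$ have the same graded pieces. Hence $\cA=\cO_X$, and $N(|s_E|^{-2}e^{-\varphi})<\infty$. Smooth logarithmic forms satisfy $|\beta|_E+|\beta|_\theta\leq C|s_E|^{-1}$, so \eqref{log} holds.

It remains to check \eqref{weak}. By \eqref{main}, the form $\partial\varphi\wedge\beta_1$ is locally bounded on $X\setminus E$. Locally, with $\varphi_R=\max(\varphi,-R)$, the form
$$\partial(e^{-\varphi_R}\beta_1)=e^{-\varphi_R}\big(\partial\beta_1-\mathbf 1_{\varphi>-R}\,\partial\varphi\wedge\beta_1\big)$$
is therefore bounded. We can integrate it by parts against $\ol\eta$, and then let $R\to\infty$ by dominated convergence.
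\end{proof}

\noindent We next recover \cite[Theorem 1.1]{CP}. Here $D=E+\sum Y_j$ is snc, and $\varphi=\sum q_j\log|z_j|^2$ modulo a smooth function, where $Y_j=(z_j=0)$ and the $q_j\in\,]0,1[$ are real. The form $\theta$ is the smooth part of the curvature. The forms $\beta_1,\beta_2$ may have log poles along $Y=\sum Y_j$ as well, so \eqref{log} can fail. We remove these poles by contraction with vector fields, as in \cite[Lemma 4.6]{CP}, and then use \eqref{stable}.

Let $\cE$ be the sheaf of smooth $L$-valued forms with log poles along $D$, and let $\cE_0=\cO(-Y)\cdot\cE$. By a partition of unity there is a smooth section $V_j$ of $T_X(-\log D)$ which is locally congruent to $z_j\partial/\partial z_j$ modulo $z_j$. The operator
$$\Pi_j=1+q_j^{-1}\big(D'_h\iota_{V_j}+\iota_{V_j}D'_h\big)$$
commutes with $D'_h$. The bracket equals $-q_j$ modulo $z_j$, and $V_j(z_l)/z_l$ is divisible by $z_j$ for $l\neq j$. Hence $\Pi_j$ maps $\cO(-Y')\cdot\cE$ into $\cO(-Y'-Y_j)\cdot\cE$ for any $0\leq Y'\leq Y-Y_j$. The product $\Pi$ of the $\Pi_j$ thus maps $\cE$ into $\cE_0$. It has the form $1+D'_hH+HD'_h$, where $H$ preserves $\cE_0$. Since $v=\lambda/s_E$ is a section of $\cE_0$, we get
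$$v=D'_h(\Pi\beta_1-Hv)+w,\qquad w=\Pi(\theta\wedge\beta_2),$$
where $\Pi\beta_1-Hv$ and $w$ are sections of $\cE_0$. For $f\in\cC_c^\infty(X\setminus Y)$ and $A$ of type $(n,q)$ we have
$$f\,\Pi_jA=(f-q_j^{-1}V_jf)A+q_j^{-1}D'_h(f\iota_{V_j}A).$$
Applying this repeatedly to $fw$, we find sections $\beta_1',\beta_2'$ of $\cE_0$ such that
$$v-(1-f)w=D'_h\beta_1'+\theta\wedge\beta_2' .$$
As in the preceding proof, $\cA=\cO_X$, and \eqref{log} and \eqref{weak} hold for these forms. Take $0\leq f\leq1$ equal to $1$ outside a shrinking neighbourhood of $Y$. Then $N(|(1-f)w|^2e^{-\varphi})\to0$ by Fubini's theorem, because $q_j<1$. By \eqref{stable}, $[\lambda]=0$.

\subsection{Application: a solution with estimates}

\begin{proof}[Proof of Theorem \ref{est}]
Let $M$ be the integral on the right-hand side of \eqref{estimate}. We look for $f=s_Eu$ with $\dbar f=\lambda$. We measure $(L+E)$-valued forms by $\|f\|^2=\int|f|^2e^{-\varphi}|s_E|^{2\ep-2}dV$. The letter $C_0$ stands for constants which depend only on the data listed in the theorem.
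\smallskip

\noindent$\bullet$ \emph{Local solutions.} Let $B$ be the unit ball in a chart, let $z_E$ be the equation of $E$, and put
$$\rho=1-|z|^2,\qquad\Psi=\varphi+(1-\ep)\log|z_E|^2-2\log\rho .$$
Since $q\geq1$, we have $\|\alpha\|_\Psi^2\leq Q_\Psi(\alpha)$. Let $\phi\in\cC_c^\infty(B)$ be an $(n,q)$-form. We apply Lemma \ref{glue} with $\alpha'=0$ on balls exhausting $B$, and take a weak limit. As $\lambda$ is closed and belongs to $L^2(e^{-\Psi})$, we obtain a form $\alpha$ such that
$$\int_B\langle\lambda,\alpha\rangle e^{-\Psi}=\int_B\langle\lambda,\phi\rangle,\qquad Q_\Psi(\alpha)\leq\int_B|\vartheta\phi|^2e^{\Psi}.$$
We use \eqref{weak} with $\eta=g_T\,z_E^{-1}\eta_\alpha$, where
$$g_T=\rho^2\,|z_E|^{2\ep}\,\chi(-T^{-1}\log\rho)\,\chi(-T^{-1}\log|z_E|^2),\qquad T\geq1 .$$
The form $\partial g_T$ is a combination of $\partial\rho$ and $dz_E/z_E$ with coefficients $O(\rho|z_E|^{2\ep})$. By \eqref{dict} and the Cauchy--Schwarz inequality, the terms in $\beta_1$ and $\beta_2$ are at most $C_0(MQ_\Psi(\alpha))^{1/2}$. Letting $T\to\infty$ gives
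$$\Big|\int_B\langle\lambda,\phi\rangle\Big|^2\leq C_0M\int_B|\vartheta\phi|^2e^\Psi .$$
By the Hahn--Banach theorem, $\lambda=\dbar f$ on $B$ with $\int_B|f|^2e^{-\Psi}\leq C_0M$. On the ball of radius $1/2$ this means $\|f\|^2\leq C_0M$.
\smallskip

\noindent$\bullet$ \emph{Gluing.} Cover $X$ by finitely many such half-balls $U_a$, and let $f^0$ be the \v Cech cochain of local solutions. H\"ormander's theorem on the intersections gives cochains $f^1,\dots,f^{q-1}$ with $\dbar f^j=\delta f^{j-1}$ and $\|f^j\|^2\leq C_0M$. The cocycle $c=\delta f^{q-1}$ has values in the coherent sheaf
$$\cG=(K_X+E+L)\otimes\cI\big(h|s_E|^{2\ep-2}\big)\supset\cF .$$
Up to sign, it represents the image of $[\lambda]$. By Theorem \ref{ddbar} it is a coboundary.

The weighted $L^2$ norms on compact sets make the cochains of $\cG$ into Fr\'echet spaces. The coboundaries have finite codimension in the cocycles, so they form a closed subspace. Fix a covering by open sets $U'_a\Subset U_a$. By the open mapping theorem, $c=\delta b$ with $\|b\|^2_{U'}\leq C\|c\|_U^2$, where $C$ is independent of $c$.

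Suppose that $J=\int_Xe^{-\psi}|s_E|^{2\ep-2}dV$ is finite. Then $\cG=K_X+E+L$, and we can apply the open mapping theorem to the metric $h_0$ instead. Since $e^{-\psi}|s_E|^{2\ep-2}\geq1$, this gives $\sup_{U'}|b|^2_{h_0}\leq C_0\|c\|_U^2$. So we can take $C=C_0J$.

Finally, $f^{q-1}-b$ is a cocycle. A fixed partition of unity subordinate to $(U_a')$ writes it as $\delta g$, and then $f^{q-2}-\dbar g$ is a cocycle. Continuing in this way we reach a global form $f$ with $\dbar f=\lambda$. (For $q=1$ we simply take $f=f^0-b$.) The only derivatives of the $f^j$ which occur are $\dbar f^j=\delta f^{j-1}$ with $j\geq1$. Therefore $\|f\|^2\leq C_0(M+\|b\|_{U'}^2)$, which proves the theorem.
\end{proof}

\section{Examples}

\noindent We prove here the three parts of Theorem \ref{sharp}. Note first that the terms $\partial t_i\wedge\beta_1$ cannot be left out of \eqref{log}, as the identity $dz/z=\partial\log|z|^2$ on $\PP^1$ shows.

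\subsection{Condition (\ref{S}) is not sufficient}

The construction is a variant with parameters of the example in \cite[Example 1.7]{DPS94}. Let $C$ be an elliptic curve, let $S=C\times\PP^1$, and let $g:S\to\PP^1$ be the projection. Let $0\neq\xi\in H^1(C,\cO_C)$, and let $x_0,x_1$ be a basis of $H^0(\PP^1,\cO(1))$. The class $\xi\otimes(x_0,x_1)$ defines a nef vector bundle
$$0\to g^\star\cO(1)\to V\to\cO_S^{\oplus2}\to0 .$$
The extension splits over the kernel $g^\star\cO(-1)$ of $(x_0,x_1)$. Hence $g^\star\cO(-1)\subset V$ and $\cO(-2)\subset g_\star S^2V$.

On each fibre of $g$ we have $V=\cO_C\oplus F$, where the first summand is the fibre of $g^\star\cO(-1)$ and $F$ is the non-split extension of $\cO_C$ by $\cO_C$. We have $h^0(F)=h^0(S^2F)=1$, and the sections of these two summands of $S^2V$ map to zero in $S^2(\cO_C^{\oplus2})$. Thus the image of $g_\star S^2V\to S^2(\cO^{\oplus2})$ is exactly $\cO(-2)$. It follows that $\cO(-2)$ is a direct summand of $g_\star S^2V$.

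Let $H$ be ample on $S$, let $\pi:X=\PP(V\oplus H)\to S$ be the bundle of rank one quotients, and let $f=g\circ\pi$. Put
$$E=\PP(V)\in|\cO_X(1)-\pi^\star H|,\qquad L=\cO_X(5)+f^\star\cO(1).$$
Then $K_X+E=\cO_X(-3)+f^\star\cO(-1)$, so $K_X+E+L=\cO_X(2)$. The sheaf $f_\star\cO_X(2)=g_\star S^2(V\oplus H)$ has $\cO(-2)$ as a direct summand. By the Leray spectral sequence, the map
$$\CC\simeq H^1(\PP^1,\cO(-2))\to H^1(X,K_X+E+L)$$
is injective. Let $\lambda$ be the pull-back of a smooth $(0,1)$-form representing a generator, so that $[\lambda]\neq0$. Let $\theta$ be the pull-back of the Fubini--Study curvature form. Both $f$ and $f|_E$ are submersions, so the pull-back of a local coordinate differential is part of a frame of $\Omega^1_X(\log E)$. By a partition of unity, $\lambda/s_E=\theta\wedge\beta_2$ for a smooth logarithmic form $\beta_2$.

For $j\geq2$ the class $\cO_X(1)-\frac1jE=(1-\frac1j)\cO_X(1)+\frac1j\pi^\star H$ is ample. Hence $\cO_X(1)$ has semi-positively curved metrics $h_0e^{-\psi_j}$ with $\sup\psi_j=0$ and Lelong numbers $O(1/j)$. The metric $h_1=h_0(\sum2^{-j}e^{\psi_j})^{-1}$ is semi-positively curved and has zero Lelong numbers. Let $h$ be the product of $h_1^5$ and the Fubini--Study metric. Then $i\Theta_h(L)\geq\theta$. By Skoda's theorem every power of $e^{-\varphi}$ is locally integrable, so both ideals in \eqref{S} are trivial. This proves part (1).

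\subsection{There is no universal estimate}

Let $C=\CC/(\mathbb Z+i\mathbb Z)$, and let $G$ be its Green function. Thus $G(x)-\log|x|^2$ is smooth near $0$, and $G_{x\ol x}=-\pi$ outside $0$. Let $X$ be the blow-up at the origin of $C\times C$, with coordinates $(x,w)$. Let $E=E_1+E_2$, where $E_1$ and $E_2$ are the strict transforms of $(x=0)$ and $(x=w)$. They are disjoint. The function
$$F=G(x)-G(x-w)$$
differs from $\log|s_1|^2-\log|s_2|^2$ by a smooth function on $X$. Outside $E$ and the exceptional curve we have $F_{x\ol x}=0$ and $F_{x\ol w}=-\pi$.

Let $L_\tau$ be the trivial Hermitian line bundle with the flat unitary connection
$$D'=\partial-\ol\tau\,dw,\qquad\dbar_\tau=\dbar+\tau\,d\ol w .$$
The form $\beta_1=\partial F\wedge d\ol w$ is smooth with log poles along $E$, and it does not depend on $\tau$. A direct computation gives
$$D'\beta_1=-\ol\tau F_x\,dw\wedge dx\wedge d\ol w=\dbar_\tau u_\tau,\qquad u_\tau=-\frac{\ol\tau}{\tau}\Big(F_x+\frac\pi\tau\Big)dw\wedge dx .$$
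For small $\tau\neq0$, the flat bundle $L_\tau$ is non-trivial on $E_1$ and on $E_2$. Hence $H^0(E,K_E+L_\tau)=0$ and $H^0(X,K_X+L_\tau)=0$, and so $H^0(X,K_X+E+L_\tau)=0$. Thus $u_\tau$ is the only solution for which the left-hand side of \eqref{estimate} is finite. Its norm grows like $1/|\tau|$. This proves part (2). Since $\beta_1$ is fixed, a stronger norm on the right-hand side of \eqref{estimate} would not help.

\subsection{The exponent $p>1$ is needed}

Let $X=(\PP^1)^3$, and let $E$ be the sum of the six divisors $(z_i=0)$ and $(z_i=\infty)$. We endow $L=\cO(3,3,3)$ with the weight $\varphi=3\log|z|^2$, where $|z|^2=\sum|z_i|^2$. Put
$$v=dz_1\wedge dz_2\wedge dz_3,\qquad\xi=\sum z_i\frac{\partial}{\partial z_i},\qquad\beta_1=\log|z|^2\cdot\iota_\xi v .$$
Since $\partial(|z|^{-6}\iota_\xi v)=0$, we have $D'_h\beta_1=v$ on $X\setminus E$. On the other hand $\lambda=s_Ev$ is a non-zero holomorphic section of $K_X+E+L$.

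It remains to check that $N\big((|v|^2+|\beta_1|_E^2)e^{-\varphi}\big)$ is finite. Put $x_i=\log|z_i|^2$. As $\xi$ is a logarithmic vector field, the direct image of $(|v|^2+|\beta_1|_E^2)e^{-\varphi}dV$ on $\mathbb R^3$ is at most
$$C\,(1+|\max x_i|)^2\,e^{-(\max x_i-\min x_i)}\,dx .$$
Let $\ep_1,\ep_2,\ep_3$ be the exponents attached to the divisors $(z_i=0)$. The weighted integral over the region $\max x_i\leq0$ is at most
$$C\int_0^\infty(1+m)^2e^{-(\ep_1+\ep_2+\ep_3)m}dm\leq\frac{C'}{\ep_1\ep_2\ep_3}.$$
The region $\min x_i\geq0$ is treated in the same way, with the other three exponents. The remaining region has finite mass. This proves part (3).

\end{document}
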